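\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\cx}{\mathrm{cx}}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\TS}{TS}

\title{One Menu for All: Learning without Segmentation under Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much is lost when a screening monopolist must offer every consumer the
same menu, if what consumers learn can be designed? At most half. Take any
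prior and any joint design of private learning and market segmentation. We
construct a learning policy for a single market, with an uninformed seller,
that delivers at least half of its consumer surplus and at least half of its
total surplus. The same policy does so for every convex cost of quality. In
particular, each prior admits one learning policy under which every screening
monopolist realizes at least half of the first-best gains from trade. No
larger share can be guaranteed in this way. With two valuations and a known
cost, segmentation raises maximal consumer surplus by a factor of at most
$4-2\sqrt2$, or about $17$ percent, and this bound is also sharp. Learning is
thus an approximate substitute for price discrimination across segments,
whatever the shape of demand or of the product line.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An intermediary that stands between consumers and a firm has two
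informational instruments. It can shape what consumers learn about their own
needs, and it can tell the firm enough about consumers to let it make
different offers to different groups. Privacy rules and bans on personalized
pricing remove the second instrument and leave the first. To evaluate such
rules, one needs to know how much the second instrument adds once the first
is used well.

For a single product with a known cost, it adds nothing.
\citet{KartikZhong2026} show that any payoffs attainable with a partly
informed seller and a better informed buyer can be reproduced with an
uninformed seller. \citet{Kyriazis2026} shows that this conclusion fails when
the seller chooses a line of qualities. Segmentation then changes which
products are offered, and it can raise consumer surplus above the best level
that learning alone achieves. His results describe optimal policies for
finite priors under a curvature condition on cost, and in his numerical
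example the gain is about three percent. They leave open how large the gain
can be. Without control over learning, there is no proportional bound at all:
segmentation can turn zero consumer surplus into a large share of the gains
from trade \citep{BBM2015}.

We show that control over learning bounds the gain by a factor of two. For
any joint design of learning and segmentation, there is a learning policy for
one unsegmented market that yields at least half as much consumer surplus and
at least half as much total surplus. The prior may be discrete, continuous,
or mixed, and the benchmark may use infinitely many segments. Cost need only
be convex and nondecreasing. Moreover, the policy does not depend on cost.
The guarantee holds separately for each increment of quality, so it also
holds for each type of a seller whose technology is private information.

Applied to full public revelation, the result bounds the inefficiency of
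monopoly. Uninformed buyers can lose all the gains from trade, and fully
informed buyers facing a monopolist can lose almost all of them. Yet for
every prior there is a single learning policy under which the monopolist
realizes at least half of the first best, whatever its cost. Our second
theorem shows that no share above one half can be guaranteed by a policy that
does not depend on cost. The constant in the main theorem is therefore the
best possible.

A designer who knows the cost may do better. For binary priors, the leading
case in \citet{Kyriazis2026}, we find the exact worst case. Segmentation
raises maximal consumer surplus by at most a factor of $4-2\sqrt2$, and a
line of two qualities can bring the gain arbitrarily close to this bound. For
general priors and a known cost, our results place the worst-case factor
between $4-2\sqrt2$ and $2$. We do not determine its exact value.

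Methodologically, the obstacle is that the seller's response is not a convex
or concave function of what buyers learn. A group that sustains a low price
inside a small segment may be unable to sustain it in the whole market. We
first summarize the segments by one fictitious demand curve, which reproduces
their profit, sales, and average price at every marginal cost. This curve is
generally too optimistic to arise from the prior. We make it feasible by
scaling it down by one half and deleting ranges of prices. Prices are deleted
for as long as the rents already granted to higher types compensate for the
lost trade. A short inequality for concave functions shows that the buyers
set aside by the scaling can always support the next price cut. A final step
returns any unused value to the market, so that the prior mean is preserved.

\subsection{Related literature}

The screening model is that of \citet{MussaRosen1978}. We treat each
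increment of quality as a separate good, following \citet{Wilson1993} and
\citet{JohnsonMyatt2003}, and use revenue curves as in
\citet{BulowRoberts1989}. Buyer-optimal learning was introduced by
\citet{RoeslerSzentes2017}. \citet{BHM2026} study a screening seller who
chooses the buyer's information itself.

The closest paper is \citet{Kyriazis2026}, whose two design problems we
compare. His Theorem~6 reduces joint design with a finite prior to a program
in posterior and virtual values, and his Theorem~4 describes the solution for
binary priors. Our fictitious demand curve applies the regularization used in
his Section~3.2 to an average of revenue curves. The fact that it lies above
aggregate demand is a counterpart of his screening constraints. Our
contribution is the passage back from this curve to a feasible single market,
and the bounds that follow. \citet{StrackYang2024} study buyer information as
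a defense against an exogenously informed seller of one good.

Segmentation of fully informed buyers is studied by \citet{BBM2015} for one
product and by \citet{HaghpanahSiegel2022} and \citet{BHW2026} for several.
\citet{ABMT2024} bound regret when the designer of a segmentation does not
know the seller's cost. \citet{DLTZ2026} characterize the attainable payoffs
when that cost is drawn from a known distribution. In all of these papers,
buyers know their values. The outcomes of the one-dimensional models among
them are special cases of our benchmark.

Finally, our results are worst-case comparisons. \citet{KremerSnyder2018}
bound monopoly distortions across demand curves. \citet{BCW2022} show that
uniform pricing earns half the profit of third-degree discrimination when
segment profit functions are concave on a common support. \citet{DMSW2022}
obtain a constant share of first-best gains from bilateral trade by choosing
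which party sets the price. We keep pricing power with the seller and change
the buyer's information. Comparing a concave curve with its value at the
midpoint is a familiar device in auction theory \citep{DRY2015}. Here we
apply it to the curve of cumulative valuations.

\section{Model}
\label{sec:model}

A buyer with valuation $V$ obtains $Vx-t$ from quality $x\in[0,\bar Q]$ at
transfer $t$, and the seller earns $t-c(x)$. The buyer can always choose
$(0,0)$. The prior $H$ is any distribution on $[0,1]$, and $m$ is its mean.

\begin{assumption}[Cost]
\label{ass:cost}
The function $c:[0,\bar Q]\to\R_+$ is continuous, convex, and nondecreasing,
with $c(0)=0$.
\end{assumption}

Linear cost gives the single-product model. A finite product line corresponds
to the piecewise linear convex envelope of its costs.

\paragraph{Timing.}
A designer publicly commits to a public signal $K$, seen by both parties, and
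a private signal, seen by the buyer. We call the realizations of $K$
\emph{segments}. The seller offers a profit-maximizing menu in each segment,
and the buyer chooses from the menu of her own segment. A \emph{single
market} is a policy with no public signal. If several menus are optimal, the
seller offers one that is best for consumers. This convention matters only
when $c$ has linear pieces.

\subsection{Feasible learning and segmentation}

The buyer's type is her posterior mean $Y$. For a distribution $G$ of
posterior means, write
\[
 S_G(p):=G([p,\infty)),\qquad
 C_G(p):=\int(y-p)_+\,G(\dd y)=\int_p^\infty S_G(y)\,\dd y .
\]
These are demand and consumer surplus at price $p$. A signal generating $G$
exists if and only if $G$ has mean $m$ and $C_G\le C_H$ on $\R$
\citep{Strassen1965}. We then write $G\preceq_\cx H$ and call $G$
\emph{feasible}. The feasible set is weakly compact.

A \emph{joint policy} is a probability measure $\Lambda$ over the posterior
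distributions of segments whose average
\[
 \overline G:=\int G\,\Lambda(\dd G)
\]
is feasible. This condition is necessary by Jensen's inequality. It is
sufficient because the designer can first generate $Y\sim\overline G$ and
then draw the segment conditional on $Y$. Payoffs under $\Lambda$ are
averages of payoffs across segments.

Let $\CS$, $\Pi$, and $\TS=\CS+\Pi$ denote consumer surplus, profit, and
total surplus. For a weight $\beta\in[0,1]$, the values of learning alone and
of joint design are
\[
 W_H(\beta):=\sup_{G\preceq_\cx H}\{\CS(G)+\beta\Pi(G)\},\qquad
 W_H^{\mathrm{SD}}(\beta):=\sup_{\Lambda}\{\CS(\Lambda)+\beta\Pi(\Lambda)\}.
\]

\subsection{Screening one upgrade at a time}

Consider a single good with marginal cost $z$. Define
\[
 \Pi_z(G):=\max_{p\ge z}\,(p-z)S_G(p),
\]
let $p_z(G)$ be the smallest maximizer, and set
\[
 \CS_z(G):=C_G(p_z(G)),\qquad \TS_z(G):=\CS_z(G)+\Pi_z(G).
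\]
Let $\mu$ be the image of Lebesgue measure on $[0,\bar Q)$ under the right
derivative $c'$. It records how many increments of quality, or
\emph{upgrades}, have each marginal cost. Every finite measure on $[0,1]$
arises from some cost function. The first part of the next lemma is standard.

\begin{lemma}[Pricing upgrades]
\label{lem:upgrades}
Maintain Assumption~\ref{ass:cost}.
\begin{enumerate}
\item[(i)] The price $p_z(G)$ is nondecreasing in $z$, and
\[
 \Pi(G)=\int\Pi_z(G)\,\mu(\dd z),\qquad
 \CS(G)=\int\CS_z(G)\,\mu(\dd z).
\]
\item[(ii)] Under weak convergence on $[0,1]$, $\Pi_z$ is continuous and
$\CS_z$ is upper semicontinuous.
\end{enumerate}
\end{lemma}

A monopolist with a product line thus behaves like a family of single-product
monopolists with different costs. The designer must choose one information
policy for all of them.

\section{What Learning Achieves in a Single Market}
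\label{sec:main}

Our main result compares a single market with an arbitrary joint policy,
upgrade by upgrade.

\begin{theorem}[One market recovers half of any joint outcome]
\label{thm:main}
For every prior $H$ and every joint policy $\Lambda$, there is a posterior
distribution $G\preceq_\cx\overline G\preceq_\cx H$ such that
\[
 \CS_z(G)\ge\tfrac12\CS_z(\Lambda)
 \quad\text{and}\quad
 \TS_z(G)\ge\tfrac12\TS_z(\Lambda)
 \qquad\text{for every }z\ge0 .
\]
Consequently, the same $G$ satisfies $\CS(G)\ge\frac12\CS(\Lambda)$ and
$\TS(G)\ge\frac12\TS(\Lambda)$ for every cost function satisfying
Assumption~\ref{ass:cost}.
\end{theorem}

Since $\CS+\beta\Pi=(1-\beta)\CS+\beta\TS$, the theorem covers every designer
who weights consumers at least as heavily as the seller.

\begin{corollary}[The value of segmentation]
\label{cor:value}
For every prior, every cost satisfying Assumption~\ref{ass:cost}, and every
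$\beta\in[0,1]$,
\[
 W_H(\beta)\le W_H^{\mathrm{SD}}(\beta)\le 2\,W_H(\beta).
\]
\end{corollary}

The roles of the two instruments cannot be reversed. If buyers know their
values and the prior is supported on $\{0,1\}$, consumer surplus is zero
under every segmentation. Learning can make it positive. Segmentation alone
therefore guarantees no share of the joint optimum.

Full public revelation is a joint policy with $\TS_z(\Lambda)=C_H(z)$, the
first-best surplus at cost $z$. This gives a second consequence.

\begin{corollary}[Efficiency without knowledge of cost]
\label{cor:efficiency}
For every prior $H$, there is a feasible $G$ with
$\TS_z(G)\ge\frac12C_H(z)$ for every $z\ge0$. Under this learning policy,
every screening monopolist realizes at least half of the first-best surplus.
\end{corollary}

Neither extreme policy has such a guarantee. Without learning, there is no
surplus when $z\ge m$. With full information, let $S_H(p)=\min\{1,\eta/p\}$
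on $(0,1]$ and $z=\eta$. The seller charges one and realizes the share
$(1-\eta)/\log(1/\eta)$ of the first best, which vanishes as
$\eta\downarrow0$. The corollary also applies to bilateral trade in which the
seller privately knows its cost and makes a take-it-or-leave-it offer. The
guarantee then holds for each realization of cost.

The rest of this section describes the construction.
Appendix~\ref{app:main} contains the proof.

\subsection{The envelope demand}

Fix $\Lambda$. Let $\overline Q$ be the quantile function of $\overline G$,
and define, for $s\in[0,1]$,
\begin{equation}
 I(s):=\int_{1-s}^1\overline Q(u)\,\dd u,\qquad
 R(s):=\min_{0\le z\le1}\{\Pi_z(\Lambda)+zs\}.
 \label{eq:IR}
\end{equation}
The first function is the total value of the top $s$ buyers. The second is
the revenue curve of the segmented seller. Both are concave. The
\emph{envelope demand} is
\begin{equation}
 D(p):=\max\{s\in[0,1]:ps\le R(s)\}.
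 \label{eq:D}
\end{equation}

At every marginal cost with positive profit, a seller facing $D$ finds it
optimal to charge the average price paid under $\Lambda$. It then sells the
same quantity and earns the same profit. Consumer surplus is at least as high
as under $\Lambda$. The difficulty is that $D$ lies above aggregate demand
and is generally infeasible. Within a small segment, a few low types can
persuade the seller to cut its price. In a single market, their posterior
values must be raised by pooling them with high types.

\subsection{Choosing the prices}

Scaling $D$ by one half leaves optimal prices unchanged and sets aside high
types who can be pooled in this way. Scaling alone does not suffice. If many
successive groups need support, any fixed reserve is eventually exhausted. We
therefore retain only some prices and place an atom at each of them.

For $p'\le p$, let $\ell_{p,p'}$ be the affine function on $[D(p),D(p')]$
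with endpoint values $pD(p)$ and $p'D(p')$. If the interval is a single
point, assign it the value $p'D(p')$. Define
\begin{equation}
 M(p,p'):=\max_{D(p)\le s\le D(p')}\{I(s)-\ell_{p,p'}(s)\}.
 \label{eq:M}
\end{equation}
Suppose the prices between $p'$ and $p$ are deleted, and buyers already
receive rent $B$ at price $p$, measured before scaling. The seller can still
attain the profit of every point on the chord by choosing one of its
endpoints. As long as $M(p,p')\le B$, rent plus profit covers the surplus
generated under $\Lambda$. We therefore lower $p'$ until $M(p,p')$ reaches
$B$, and place the next atom there.

The key step is Lemma~\ref{lem:half}, which shows that this atom is always
affordable. There are two cases. If the buyer ranked halfway down the enlarged
market values the good at $p'$ or more, the newly included buyers supply the
required value themselves. If she values it less, most of the value in the
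market is concentrated above her, and the reserve supplies it.

\subsection{Restoring the prior mean}

The scaled market may leave value unused. This value cannot be discarded,
because posterior values must average to $m$. Pooling the remaining buyers
into one atom can raise the lowest prices and destroy the rents just created.
Instead, we return to the full envelope demand below a threshold $\tau$. The
resulting demand is
\begin{equation}
 S^\tau(p):=
 \begin{cases}
  \frac12N(p), & p>\tau,\\
  D(p), & p\le\tau,
 \end{cases}
 \label{eq:final}
\end{equation}
where $N$ is the step demand defined by the retained prices. We choose $\tau$
so that the mean is $m$. The information constraints above $\tau$ hold by
construction. Those below $\tau$ follow from the mean constraint, because $D$
lies above aggregate demand.

\section{The Limits of the Guarantee}
\label{sec:limits}

The scaling by one half might appear to be a feature of our construction. The
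next result shows that no other policy has a better guarantee.

\begin{theorem}[One half is the best share]
\label{thm:tight}
For every $\alpha>\frac12$, there is a finite prior $H$ such that every
feasible $G$ satisfies $\TS_z(G)<\alpha\,C_H(z)$ for some $z\in[0,1]$. Hence
the constant in Theorem~\ref{thm:main} and Corollary~\ref{cor:efficiency}
cannot be raised.
\end{theorem}

The prior has equally spaced valuations, and each group is much larger than
the one above it. Consider the costs at which a new group begins to have
gains from trade. Normalize the first-best surplus of the previous group to
one, and let $x$ be that of the new group. Let $r$ and $r'$ be the numbers of
buyers the seller serves at the two price levels, relative to the sizes of
the two groups.

Until the seller cuts its price, surplus is at most one. The cut must
therefore occur by $x=(1-\alpha)/\alpha$. It turns the seller's previous
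profit $r$ into rent, so surplus after the cut is at least $\alpha(1+x)+r$.
The surplus available is only $1+r'x$. Together, these conditions give
\[
 r'\ge\frac{\alpha}{1-\alpha}\,r .
\]
Serving more of one group makes the next price cut more expensive, and paying
for that cut requires serving still more of the next group. When
$\alpha>\frac12$, the required share eventually exceeds one.

Theorem~\ref{thm:tight} concerns total surplus and one policy chosen for all
costs. It does not show that the factor two in Corollary~\ref{cor:value} is
attained at any given cost.

\section{The Value of Segmentation with a Binary Prior}
\label{sec:binary}

We now let the designer know the cost and maximize consumer surplus. With two
valuations, the worst case can be found exactly.

\begin{theorem}[The largest gain with two valuations]
\label{thm:binary}
For every prior on $\{a,1\}$, with $0\le a<m<1$, and every cost satisfying
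Assumption~\ref{ass:cost},
\[
 W_H^{\mathrm{SD}}(0)\le(4-2\sqrt2)\,W_H(0).
\]
The constant $4-2\sqrt2\simeq1.1716$ cannot be lowered, even if cost is
piecewise linear with two pieces.
\end{theorem}

The worst case has a premium upgrade and a basic one. Rents on the premium
upgrade are proportional to the number of buyers with high posterior values.
The basic upgrade yields rents only if it is priced for the low types. Suppose
those types provide a fraction $A<1$ of the revenue needed to justify that
price. Segmentation places them with a fraction $A$ of the high types. It
obtains rents $A$ on the basic upgrade and keeps all premium rents.

A single market has two options. It can give up the basic rents.
Alternatively, it can pool high types with low types until the lower price is
profitable, which sacrifices a share $(1-A)/2$ of the premium rents. When the
designer is indifferent between these options, segmentation raises consumer
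surplus by the proportion $A(1-A)/(1+A)$. This is largest at $A=\sqrt2-1$.
The proof shows that no other cost function or segmentation gives more.

\section{Conclusion}
\label{sec:conclusion}

With a product line, segmentation can achieve outcomes that learning cannot.
Its advantage is nevertheless bounded, uniformly across priors and
technologies. A common menu and a suitable learning policy retain half of the
consumer surplus and half of the total surplus of any joint design. With two
valuations and a known cost, they retain more than $85$ percent of maximal
consumer surplus. These bounds limit what consumers can lose from a ban on
personalized offers, provided that their information is designed in their
interest.

Two questions remain open. One is the exact worst case for consumer surplus
with a general prior and a known cost. The other is whether any constant
bound survives when buyers differ along more than one dimension.

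\newpage
\section*{\LARGE Appendix}
\appendix

The definitions of $S_G$, $C_G$, $\Pi_z$, and $\CS_z$ apply to any finite
measure with bounded support and any real $z$. Multiplying the measure by a
positive constant multiplies all payoffs by that constant. An increasing
affine change of values and marginal costs multiplies them by its slope. We
use these normalizations in the examples. We also use the following
observation repeatedly:
\begin{equation}
 \text{if $p\ge z$ and no higher price earns more than $p$, then }
 \CS_z(G)\ge C_G(p).
 \tag{O}\label{eq:obs}
\end{equation}
Indeed, some maximizer is then at most $p$, and $C_G$ is nonincreasing.

\section{Pricing upgrades}
\label{app:upgrades}

\begin{proof}[Proof of Lemma~\ref{lem:upgrades}]
Maximizers exist because $S_G$ is upper semicontinuous. Let $z<z'$, and
suppose that $p$ is optimal at $z$, $p'$ is optimal at $z'$, and $p>p'$.
Adding the two optimality inequalities gives $S_G(p)\ge S_G(p')$, so these
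demands are equal. Optimality of $p'$ then forces them to be zero, and
$\Pi_z(G)=0$. But $\Pi_z(G)=0$ implies $p_z(G)=z<p_{z'}(G)$. Hence $p_z(G)$
is nondecreasing. The argument also shows that, where profit is positive, the
optimal price is unique at all but countably many $z$. If $c$ is strictly
convex, then $\mu$ is atomless and tie-breaking is irrelevant.

Take any menu. Let $U$ be the buyer's indirect utility on $[0,1]$, let $x(y)$
be the quality chosen by type $y$, and put $p(\xi)=\inf\{y:x(y)>\xi\}$. If
this set is empty, put $p(\xi)=1$. Incentive compatibility makes $x$
nondecreasing, and the envelope formula gives
\begin{align*}
 U(y)&=U(0)+\int_0^{\bar Q}(y-p(\xi))_+\,\dd\xi,\\
 t(y)-c(x(y))&=-U(0)+\int_0^{\bar Q}[p(\xi)-c'(\xi)]\,1_{\{x(y)>\xi\}}\,\dd\xi .
\end{align*}
Here $U(0)\ge0$, and the expectation of the last integrand is at most
$\Pi_{c'(\xi)}(G)$. Equality requires either that $p(\xi)$ be an optimal
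price at cost $c'(\xi)$ or that $G$ have no mass above $p(\xi)$. In both
cases, $C_G(p(\xi))\le\CS_{c'(\xi)}(G)$. The convex tariff
$x\mapsto\int_0^xp_{c'(\xi)}(G)\,\dd\xi$ attains both bounds when indifferent
buyers take the upgrade. This proves~(i).

For~(ii), let $G_n\to G$ weakly and $z\le1$. Passing to a subsequence,
suppose that $p_n=p_z(G_n)\to p$. The portmanteau theorem gives
$\limsup\Pi_z(G_n)\le(p-z)S_G(p)$. Using prices just below $p_z(G)$ at which
$G$ has no atom gives $\liminf\Pi_z(G_n)\ge\Pi_z(G)$. Thus profit converges
and $p$ is optimal for $G$. The functions $C_{G_n}$ converge uniformly, so
$\CS_z(G_n)\to C_G(p)\le\CS_z(G)$. For $z>1$, all payoffs are zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Fix $\Lambda$. Write $\overline S$ and $\overline C$ for $S_{\overline G}$
and $C_{\overline G}$, and put $P(z)=\Pi_z(\Lambda)$. The function $I$ in
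\eqref{eq:IR} satisfies $I(0)=0$, $I(1)=m$, and
\begin{gather}
 I(s)=\min_{p\in\R}\{\overline C(p)+ps\},
 \label{eq:I1}\\
 I(s')-I(s)\le p(s'-s)\qquad\text{whenever }\overline S(p)\le s\le s'.
 \label{eq:I2}
\end{gather}
The minimum in \eqref{eq:I1} is attained at a quantile of $\overline G$, and
hence in $[0,1]$. Inequality \eqref{eq:I2} holds because buyers outside the
top $\overline S(p)$ have values below $p$. The function $R$ is concave and
continuous. Since $P\ge0$ and $P(1)=0$, it satisfies $0\le R(s)\le s$. Define
\[
 \delta(p):=I(D(p))-pD(p).
\]

\subsection{The envelope demand}

\begin{lemma}[Properties of the envelope demand]
\label{lem:envelope}
\leavevmode
\begin{enumerate}
\item[(i)] $D$ is nonincreasing and left-continuous, equals one on
$(-\infty,0]$, and equals zero on $(1,\infty)$. Moreover, $\overline S\le D$
and $pD(p)\le R(D(p))\le I(D(p))$.
\item[(ii)] Suppose $z\ge0$ and $P(z)>0$. There is $p^*\in(z,1]$ such that,
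with $s^*=D(p^*)$,
\[
 R(s^*)=p^*s^*,\qquad
 P(z)=(p^*-z)s^*=\max_p\,(p-z)D(p),\qquad
 \CS_z(\Lambda)\le\delta(p^*).
\]
The function $R(s)-zs$ is nondecreasing on $[0,s^*]$, and $(p-z)D(p)$ is
nonincreasing on $[p^*,\infty)$.
\item[(iii)] If $p'\le p$ and $s\in[D(p),D(p')]$, then
$I(s)-p's\le\delta(p)+(p-p')s$. Also,
$\delta(p')-\delta(p)\le\int_{p'}^pD$.
\item[(iv)] If $p''\le p'\le p$, then
$\delta(p')\le M(p,p')$ and $M(p,p'')\le M(p,p')+(p'-p'')$.
Also, $M(p,p)=\delta(p)$ and $\ell_{p,p'}\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claims follow from continuity of $R$ and $0\le R(s)\le s$. The
seller can charge $p$ in every segment, so $(p-z)\overline S(p)\le P(z)$ for
all $z$. Hence $p\overline S(p)\le R(\overline S(p))$, which gives
$\overline S\le D$. Profit is at most first-best surplus, so
$P\le\overline C$. Then \eqref{eq:I1} gives $R\le I$.

(ii) Let $s^*=\int S_G(p_z(G))\,\Lambda(\dd G)>0$ be total sales, and let
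$p^*=z+P(z)/s^*$ be the average price paid. The seller can keep the same
prices at any other cost $z'$, so $P(z')\ge P(z)+(z-z')s^*$. It follows that
$R(s^*)=P(z)+zs^*=p^*s^*$, and hence $D(p^*)\ge s^*$. For every $p$,
\[
 (p-z)D(p)\le R(D(p))-zD(p)\le P(z).
\]
Taking $p=p^*$ gives $D(p^*)=s^*$. The buyers who purchase have mass $s^*$
and total value $\CS_z(\Lambda)+p^*s^*$. This value is at most $I(s^*)$,
which proves $\CS_z(\Lambda)\le\delta(p^*)$.

The concave function $R(s)-zs$ is maximized at $s^*$, so it is nondecreasing
below $s^*$. For $p\ge p^*$, we have $pD(p)=R(D(p))$. If $D(p)<1$, this
follows from continuity of $R$ and maximality in \eqref{eq:D}. If $D(p)=1$,
then $s^*=1$ and $p\le R(1)=p^*$, so $p=p^*$. Thus
$(p-z)D(p)=R(D(p))-zD(p)$ is nonincreasing on $[p^*,\infty)$.

(iii) Since $D(p)\ge\overline S(p)$, \eqref{eq:I2} gives
$I(s)\le I(D(p))+p[s-D(p)]$, which is the first claim. Taking $s=D(p')$
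yields $\delta(p')-\delta(p)\le(p-p')D(p')$. Sum this inequality over a
partition of $[p',p]$ and let the mesh tend to zero.

(iv) Evaluating \eqref{eq:M} at $s=D(p')$ gives $\delta(p')\le M(p,p')$, with
equality when $p'=p$. The endpoints of $\ell_{p,p'}$ lie weakly below the
concave function $R$, so $\ell_{p,p'}\le R$. Comparing endpoints also gives
$\ell_{p,p''}(s)\ge p''s$. For $s\in[D(p'),D(p'')]$, part~(iii) therefore
implies
\[
 I(s)-\ell_{p,p''}(s)\le\delta(p')+(p'-p'')\le M(p,p')+(p'-p'').
\]
If $D(p)<D(p')$, consider $\ell_{p,p'}-\ell_{p,p''}$ on $[D(p),D(p')]$. It is
affine, zero at the left endpoint, and at most $(p'-p'')D(p')$ at the right
endpoint. The same bound on $I-\ell_{p,p''}$ thus holds on this interval.
\end{proof}

\subsection{The next atom is affordable}

\begin{lemma}[Half of the population suffices]
\label{lem:half}
Let $I$ be concave on $[0,1]$. Let $0\le s<s'\le1$ and $p\ge p'$, with
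$ps\le I(s)$ and $p's'\le I(s')$. Let $\ell$ be the line through $(s,ps)$ and
$(s',p's')$. Suppose that
\[
 B+ps\le2I(s/2)
 \qquad\text{and}\qquad
 B\le I(u)-\ell(u)\ \text{ for some }u\in[s,s'].
\]
Then $B+ps+p'(s'-s)\le2I(s'/2)$.
\end{lemma}

\begin{proof}
Write $U=B+ps+p'(s'-s)$. The slope of $\ell$ is
$\zeta=p'-s(p-p')/(s'-s)\le p'$. Let $w$ be a supergradient of $I$ at $s'/2$,
so that
\begin{equation}
 I(x)\le I(s'/2)+w(x-s'/2)\qquad\text{for all }x\in[0,1].
 \label{eq:tangent}
\end{equation}
If $w\ge p'$, the first hypothesis and \eqref{eq:tangent} at $x=s/2$ give
\[
 U\le2I(s/2)+w(s'-s)\le2I(s'/2).
\]

Suppose that $w<p'$. The second hypothesis gives
\begin{equation}
 U\le I(u)-\zeta(u-s)+p'(s'-s).
 \label{eq:Ubound}
\end{equation}
If $w\ge\zeta$, add the nonnegative quantity $I(s)-ps$ to the right-hand
side. Using $ps=p's'-\zeta(s'-s)$ and \eqref{eq:tangent} at $u$ and $s$,
\begin{align*}
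 U&\le I(u)+I(s)+\zeta(s'-u)-p's\\
  &\le2I(s'/2)+(\zeta-w)(s'-u)+(w-p')s\le2I(s'/2).
\end{align*}
If $w<\zeta$, add $I(s')-p's'\ge0$ to \eqref{eq:Ubound} instead. Using
\eqref{eq:tangent} at $u$ and $s'$,
\begin{align*}
 U&\le I(u)+I(s')-\zeta(u-s)-p's\\
  &\le2I(s'/2)+(w-\zeta)u+(\zeta-p')s\le2I(s'/2).\qedhere
\end{align*}
\end{proof}

\subsection{The retained prices}

Fix $\varepsilon>0$ and use the price grid $1+\varepsilon\mathbb Z$. Start
from $p_0=1+\varepsilon$ and $B_0=0$. Given $p_j$ and $B_j$, put
$s_j=D(p_j)$. Let $p_{j+1}$ be the highest grid price strictly below $p_j$
for which $M(p_j,p_{j+1})\ge B_j$, and set
\[
 B_{j+1}=B_j+s_j(p_j-p_{j+1}).
\]
Such a price exists because $M(p_j,p)\ge\delta(p)=m-p$ for
$p\le\min\{p_j,0\}$. The sequence $p_j$ decreases to $-\infty$.

\begin{lemma}[Feasibility and coverage]
\label{lem:steps}
For every $j$,
\begin{align}
 B_j+p_js_j&\le2I(s_j/2),\label{eq:feasible}\\
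 M(p_j,p)&\le B_j+2\varepsilon\qquad\text{for all }p\in[p_{j+1},p_j].
 \label{eq:cover}
\end{align}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:feasible} vanish at $j=0$. We have
$B_{j+1}+p_{j+1}s_{j+1}=B_j+p_js_j+p_{j+1}(s_{j+1}-s_j)$. If $s_{j+1}=s_j$,
neither side changes. Otherwise, Lemma~\ref{lem:half} gives the induction
step. Its hypotheses follow from Lemma~\ref{lem:envelope}(i) and the choice
of $p_{j+1}$.

We next show by induction that $\delta(p_j)\le B_j+\varepsilon s_j$. This
holds at $j=0$. If $p_{j+1}=p_j-\varepsilon$, then
Lemma~\ref{lem:envelope}(iii) gives
\[
 \delta(p_{j+1})\le\delta(p_j)+\varepsilon s_{j+1}
 \le B_j+\varepsilon s_j+\varepsilon s_{j+1}
 =B_{j+1}+\varepsilon s_{j+1}.
\]
Otherwise, $\delta(p_{j+1}+\varepsilon)\le M(p_j,p_{j+1}+\varepsilon)<B_j$,
and the same lemma gives
$\delta(p_{j+1})\le B_j+\varepsilon s_{j+1}\le B_{j+1}+\varepsilon s_{j+1}$.

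Thus $M(p_j,p_j)\le B_j+\varepsilon$. At every grid price $g$ strictly
between $p_{j+1}$ and $p_j$, we have $M(p_j,g)<B_j$ by construction. Each
$p\in[p_{j+1},p_j]$ lies at most $\varepsilon$ below a grid price in
$(p_{j+1},p_j]$. Lemma~\ref{lem:envelope}(iv) now gives \eqref{eq:cover}.
\end{proof}

Define $N(p)=s_j$ on $(p_{j+1},p_j]$, and $N(p)=0$ above $p_0$. Then
$N\le D$, with equality at every $p_j$, and $\int_{p_j}^\infty N=B_j$. For
$p\in[p_{j+1},p_j]$, \eqref{eq:feasible} and \eqref{eq:I1} give
\begin{equation}
 \frac12\int_p^\infty N
 =\frac{B_j+p_js_j}{2}-\frac{ps_j}{2}
 \le I(s_j/2)-\frac{ps_j}{2}\le\overline C(p).
 \label{eq:halfcall}
\end{equation}
The left-hand side is zero for $p>p_0$, so the bound holds for every $p$.

\subsection{Restoring the mean}

For $\tau\le1$, define $S^\tau$ by \eqref{eq:final}. This function is
nonincreasing and left-continuous. It equals one at or below $\min\{\tau,0\}$
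and zero above one. It is therefore the demand function of a probability
distribution with bounded support, whose mean is continuous in $\tau$. At
$\tau=1$, the mean is $\int_0^1D\ge\int_0^1\overline S=m$. For $\tau<0$, it
is $\tau+\frac12\int_\tau^\infty N\le(1+\tau)/2$, which is negative when
$\tau<-1$. Choose $\tau$ so that the mean is $m$, and call the distribution
$G_\varepsilon$.

For $p\ge\tau$, \eqref{eq:halfcall} gives
$C_{G_\varepsilon}(p)\le\overline C(p)$. On $(-\infty,\tau]$, the difference
$\overline C-C_{G_\varepsilon}$ has derivative $D-\overline S\ge0$ almost
everywhere. It vanishes for $p\le\min\{\tau,0\}$, where both functions equal
$m-p$. Hence it is nonnegative throughout. This proves
$G_\varepsilon\preceq_\cx\overline G$. In particular, $G_\varepsilon$ is
supported on $[0,1]$.

\subsection{The seller's response}

We show that, for every $z\ge0$,
\begin{equation}
 \CS_z(G_\varepsilon)\ge\tfrac12\CS_z(\Lambda)-\varepsilon,\qquad
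 \TS_z(G_\varepsilon)\ge\tfrac12\TS_z(\Lambda)-\varepsilon .
 \label{eq:approx}
\end{equation}
If $P(z)=0$, almost every segment has no mass above $z$, and both benchmarks
are zero. Otherwise, take $p^*$ and $s^*$ from
Lemma~\ref{lem:envelope}(ii). That lemma gives
\begin{equation}
 \CS_z(\Lambda)\le I(s^*)-p^*s^*=\delta(p^*),\qquad
 \TS_z(\Lambda)\le I(s^*)-zs^*=\delta(p^*)+P(z).
 \label{eq:bench}
\end{equation}

\paragraph{The case $p^*\le\tau$.}
We have $S^\tau\le D$, with equality at $p^*$. Thus $p^*$ is optimal for
$G_\varepsilon$, and $\Pi_z(G_\varepsilon)=P(z)$. Choose $j$ with
$\tau\in[p_{j+1},p_j)$. By \eqref{eq:cover},
$\delta(\tau)\le M(p_j,\tau)\le B_j+2\varepsilon$. Observation
\eqref{eq:obs} and Lemma~\ref{lem:envelope}(iii) give
\[
 \CS_z(G_\varepsilon)\ge\frac12B_j+\int_{p^*}^\tau D
 \ge\frac12\Bigl[B_j+\delta(p^*)-\delta(\tau)\Bigr]
 \ge\frac12\delta(p^*)-\varepsilon .
\]
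Together with \eqref{eq:bench}, this proves \eqref{eq:approx}.

\paragraph{The case $p^*>\tau$.}
Choose $j$ with $p^*\in(p_{j+1},p_j]$. Put $p'=\max\{p_{j+1},\tau\}$ and
$\ell=\ell_{p_j,p'}$. Then $s^*\in[D(p_j),D(p')]$. For $p>p_j$,
Lemma~\ref{lem:envelope}(ii) gives
\[
 (p-z)S^\tau(p)\le\tfrac12(p-z)D(p)\le\tfrac12(p_j-z)D(p_j)
 =(p_j-z)S^\tau(p_j).
\]
By \eqref{eq:obs} and \eqref{eq:cover},
\begin{equation}
 \CS_z(G_\varepsilon)\ge\tfrac12B_j
 \ge\tfrac12\bigl[I(s^*)-\ell(s^*)\bigr]-\varepsilon .
 \label{eq:cs}
\end{equation}
Since $\ell(s^*)\le R(s^*)=p^*s^*$, this proves the first inequality in
\eqref{eq:approx}.

At both $p=p_j$ and $p=p'$, we have $S^\tau(p)\ge\frac12D(p)$. Hence
$\Pi_z(G_\varepsilon)\ge\frac12(p-z)D(p)$ at these two prices, trivially so
if $p<z$. Thus $\Pi_z(G_\varepsilon)\ge\frac12[\ell(s)-zs]$ at both endpoints
of the chord, and therefore at $s^*$. Adding this bound to \eqref{eq:cs}
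gives $\TS_z(G_\varepsilon)\ge\frac12[I(s^*)-zs^*]-\varepsilon$, which proves
the second inequality.

\paragraph{Passage to the limit.}
The distributions $G_\varepsilon$ do not depend on $z$. Take a sequence
$\varepsilon\downarrow0$ along which they converge weakly to some
$G\preceq_\cx\overline G$. By Lemma~\ref{lem:upgrades}(ii), both $\CS_z$ and
$\TS_z$ are upper semicontinuous. Hence \eqref{eq:approx} gives the two
inequalities in the theorem for every $z$. Integrating against $\mu$
completes the proof.\qed

\section{Proof of Theorem~\ref{thm:tight}}
\label{app:tight}

We may assume that $\alpha<1$. Put $\gamma=\alpha/(1-\alpha)>1$, and choose
$n$ with $\alpha\gamma^{n-1}>1$. Let $v_j=n+1-j$ for $1\le j\le n+1$. For an
integer $K$, let $H_K$ place mass $K^j$ at $v_j$ for $1\le j\le n$. Dividing
values by $n$ and normalizing the mass gives a prior on $[0,1]$.

Suppose that, for every $K$, some $G_K\preceq_\cx H_K$ satisfies
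\begin{equation}
 \TS_z(G_K)\ge\alpha\,C_{H_K}(z)\qquad\text{for all }z\in[0,n].
 \label{eq:guarantee}
\end{equation}
We omit the argument $G_K$ and write $\sigma(z)$ for sales at price $p_z$.
Sales are nonincreasing in $z$.

\paragraph{Two inequalities.}
For any $v$, the total value of the buyers served is at most
$C_{G_K}(v)+v\sigma(z)$. Hence
\begin{equation}
 \TS_z\le C_{H_K}(v)+(v-z)\sigma(z).
 \label{eq:upper}
\end{equation}
Next, let $z<z'$ and $\sigma(z)>0$. Then
$\CS_z\ge\CS_{z'}+\sigma(z')(p_{z'}-p_z)$, so
\begin{equation}
 \TS_z\ge\TS_{z'}+\sigma(z')(z'-p_z)+\Pi_z
 \ge\TS_{z'}+\Pi_z\Bigl(1-\frac{\sigma(z')}{\sigma(z)}\Bigr).
 \label{eq:jump}
\end{equation}
The last step uses $z'-p_z\ge z-p_z=-\Pi_z/\sigma(z)$.

\paragraph{Rescaling.}
For $1\le j\le n$, put $r_j^K=\Pi_{v_{j+1}}/K^j$. Since
$C_{H_K}(v_{j+1})=K^j(1+o(1))$ as $K\to\infty$, we have $r_j^K\le1+o(1)$. For
$j<n$ and $|x|<K$, put
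\[
 z_j(x)=v_{j+1}-x/K,\qquad
 \rho_j^K(x)=\sigma(z_j(x))/K^{j+1}.
\]
Then $\rho_j^K$ is nondecreasing, and $C_{H_K}(z_j(x))/K^j\to1+x_+$. A seller
with cost $v_{j+2}$ can charge $p_{z_j(x)}\ge z_j(x)$, so
$r_{j+1}^K\ge(1-x/K)\rho_j^K(x)$.

By Helly's theorem, we may pass to a subsequence along which $r_j^K\to r_j$
and $\rho_j^K(x)\to\rho_j(x)$ for all $j$ and all real $x$. The limits
satisfy $\rho_j\le r_{j+1}\le1$. Combining \eqref{eq:guarantee} with
\eqref{eq:upper} at $v=v_{j+1}$ gives
\begin{equation}
 \alpha(1+x_+)\le1+x\rho_j(x).
 \label{eq:star}
\end{equation}
For $x\ge0$, we have $\Pi_{z_j(x)}\ge\Pi_{v_{j+1}}$. If also $x'<x$ and
$\rho_j(x)>0$, then \eqref{eq:guarantee}--\eqref{eq:jump} give
\begin{equation}
 \alpha(1+x'_+)+r_j\Bigl(1-\frac{\rho_j(x')}{\rho_j(x)}\Bigr)
 \le1+x\rho_j(x).
 \label{eq:starstar}
\end{equation}

\paragraph{The recursion.}
For $z\in(v_2,v_1)$, we have $C_{H_K}(z)=K(v_1-z)$. Inequality
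\eqref{eq:upper} at $v=v_1$ then gives $\sigma(z)\ge\alpha K$. Thus
$\Pi_{v_2}\ge\alpha K(z-v_2)$. Letting $z\uparrow v_1$ shows that
$r_1\ge\alpha$.

Suppose that $r_j\ge\alpha$ for some $j<n$, and let
$x_0=\inf\{x:\rho_j(x)>0\}$. By \eqref{eq:star}, $x_0\le1/\gamma$. The same
inequality gives $\rho_j(x')\le(1-\alpha)/|x'|$ for $x'<0$. If $x_0\le0$,
let $x'\to-\infty$ and then $x\downarrow0$ in \eqref{eq:starstar}. This gives
$\alpha+r_j\le1$, contrary to $r_j\ge\alpha>\frac12$. Hence $x_0>0$.

Now let $x'\uparrow x_0$ and $x\downarrow x_0$ in \eqref{eq:starstar}. We
obtain $\alpha(1+x_0)+r_j\le1+r_{j+1}x_0$, or
\[
 (r_{j+1}-\alpha)x_0\ge r_j-(1-\alpha)>0 .
\]
Since $x_0\le1/\gamma$, it follows that
$r_{j+1}\ge\alpha+\gamma[r_j-(1-\alpha)]=\gamma r_j$. By induction,
$r_n\ge\alpha\gamma^{n-1}>1$, a contradiction. Thus \eqref{eq:guarantee}
fails for some $K$.\qed

\section{Proof of Theorem~\ref{thm:binary}}
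\label{app:binary}

With a prior on $\{a,1\}$, a distribution is feasible if and only if it has
mean $m$ and is supported on $[a,1]$. Write $W=W_H(0)$, and let $\delta_y$
denote a unit mass at $y$.

\subsection{An upper bound on a joint policy}

Fix $\Lambda$, and take $I$, $R$, and $D$ from Appendix~\ref{app:main}. Since
$\int_a^1D\ge\int_a^1\overline S=m-a$, there is $s_0\in(0,1]$ with
\[
 \int_a^1\min\{D(p),s_0\}\,\dd p=m-a .
\]
Let $F$ be the measure with $S_F=\min\{D,s_0\}$. It has mass $s_0$, and its
lowest value is $b=R(s_0)/s_0$. Because $D(a)=1$, we have $b\ge R(1)\ge a$.
Put
\[
 n=1-s_0,\qquad L=(b-a)s_0,\qquad w=\int\CS_z(F)\,\mu(\dd z).
\]
Then $C_F(b)=m-a-L$, and in particular $L\le m-a$.

Take $z$ with $P(z)>0$, and let $p^*,s^*$ be as in
Lemma~\ref{lem:envelope}(ii). If $s^*\le s_0$, then $p^*$ is optimal for $F$.
Lemma~\ref{lem:envelope}(iii), applied from a price above one, gives
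\[
 \CS_z(\Lambda)\le\delta(p^*)\le C_F(p^*)\le\CS_z(F).
\]
Let $Z$ be the set of costs with $P(z)>0$ and $s^*>s_0$. For $z\in Z$, the
function $R(s)-zs$ is nondecreasing on $[0,s^*]$. Thus $b$ is the lowest
optimal price for $F$, and $\CS_z(F)=m-a-L$. Since all values are at least
$a$, we have $I(s^*)\le m-a(1-s^*)$. Therefore,
\[
 \CS_z(\Lambda)\le\CS_z(F)+g(s^*),\qquad
 g(s):=\bigl[a(s-s_0)-R(s)+R(s_0)\bigr]_+ .
\]
The function $g$ is convex and nondecreasing on $[s_0,1]$, with $g(s_0)=0$.
The bound $R(1)\ge a$ gives $g(1)\le L$. For almost every $s<s^*$ with
$g'(s)>0$, we have $g'(s)=a-R'(s)\le a-z$. Define the nonincreasing function
$q(d)=\mu(\{z\in Z:z\le a-d\})$. Integration over $z$ gives
\begin{equation}
 \CS(\Lambda)\le w+\int_{s_0}^1g'(s)\,q(g'(s))\,\dd s .
 \label{eq:jointbound}
\end{equation}

By \eqref{eq:obs}, adding mass at or below the bottom of the support never
lowers $\CS_z$. The feasible distribution $F+n\delta_a$ therefore gives
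$W\ge w$. This completes the proof of the upper bound if $n=0$ or $L=0$.
Assume that both are positive.

The image of Lebesgue measure on $[s_0,1]$ under $g'$ has mass $n$ and mean
at most $L/n$. Pair its mass above $L/n$ with enough mass below $L/n$ to
average to $L/n$. This writes it as a mixture of measures
$n_1\delta_{d_1}+n_2\delta_{d_2}$ of mass $n$, each of one of two kinds:
\begin{enumerate}
\item[(a)] $n_2=0$ and $0\le n_1d_1\le L$;
\item[(b)] $n_1,n_2>0$, $0\le d_1<d_2$, and $n_1d_1+n_2d_2=L$.
\end{enumerate}
The right-hand side of \eqref{eq:jointbound} is linear in this measure, so it
suffices to bound it for one component. Put $A=n_1d_1/L\in[0,1]$ and
$q_1=q(d_1)$. Put $q_2=0$ in case~(a) and $q_2=q(d_2)$ in case~(b). The
quantity to be bounded is
\[
 X_0+AX_1,\qquad\text{where }X_0=w+Lq_2\text{ and }X_1=L(q_1-q_2)\ge0 .
\]

\subsection{Two single markets}

\paragraph{Leaving the low types at $a$.}
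Consider $F+n\delta_a$. In case~(b), take $z\in Z$ with $z\le a-d_2$. Then
$(a-z)n\ge nd_2\ge L$, which is equivalent to $a-z\ge(b-z)s_0$. The price $a$
is therefore optimal, and consumer surplus is $m-a=\CS_z(F)+L$. At all other
costs, it is at least $\CS_z(F)$. In both cases,
\begin{equation}
 W\ge X_0 .
 \label{eq:first}
\end{equation}
This suffices if $A=0$, so assume that $A>0$.

\paragraph{Pooling high and low types.}
For $r\in[0,1]$, define
\[
 k=n_1+(1-r)s_0,\qquad y=a+\frac{(1-r)(m-a)}{k},\qquad
 G_r=rF+k\delta_y+n_2\delta_a .
\]
This measure has mass one and mean $m$. Choose $r\in(0,1]$ so that
\begin{equation}
 rs_0(b-y)=k(y-a+d_1),
 \label{eq:indiff}
\end{equation}
and denote the common value by $\theta L$. A solution exists by continuity.
At $r=0$, the left-hand side is zero and the right-hand side is positive. At
$r=1$, the two sides are $L$ and $AL$. Since the right-hand side is positive,
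$a\le y<b$ and $G_r$ is feasible. The left-hand side is at most $rL$. The
right-hand side equals $(1-r)(m-a)+kd_1\ge(1-r)L+AL$. Hence
\begin{equation}
 1-r+A\le\theta\le r .
 \label{eq:theta}
\end{equation}

At every cost, $\CS_z(G_r)\ge r\CS_z(F)$. If $z\in Z$ and $z\le a-d_1$,
\eqref{eq:indiff} implies that $y$ earns at least as much as $b$, and hence
as any price above $y$. Thus $\CS_z(G_r)\ge r\CS_z(F)+\theta L$. In case~(b),
suppose also that $z\le a-d_2$. By \eqref{eq:indiff},
\[
 (y-a)(rs_0+k)=rL-kd_1\le(1-A)L=n_2d_2\le n_2(a-z).
\]
The price $a$ then earns at least as much as $y$, and
$\CS_z(G_r)=m-a\ge r\CS_z(F)+L$. Integrating over costs gives
\begin{equation}
 W\ge rw+\theta L(q_1-q_2)+Lq_2\ge rX_0+(1-r+A)X_1 .
 \label{eq:second}
\end{equation}

\paragraph{Combining the bounds.}
Put $u=1-r$. By \eqref{eq:theta}, $u\le(1-A)/2$. We have the identity
\[
 X_0+AX_1=\frac{u(1+A)}{u+A}\,X_0+\frac{A}{u+A}\,\bigl[rX_0+(u+A)X_1\bigr].
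\]
Inequalities \eqref{eq:first} and \eqref{eq:second} now give
\[
 X_0+AX_1\le\Bigl(1+\frac{uA}{u+A}\Bigr)W
 \le\Bigl(1+\frac{A(1-A)}{1+A}\Bigr)W\le(4-2\sqrt2)\,W .
\]
The last inequality is an equality at $A=\sqrt2-1$. This proves the upper
bound.

\subsection{Sharpness}

We use values $\{0,1\}$ and marginal costs in $[-1,1]$. The map
$y\mapsto(1+y)/2$ turns the example into one with $a=\frac12$ and nonnegative
costs. Let $A=\sqrt2-1$, so that $1+A^2=4-2\sqrt2$ and $(1+A)^2=2$. For an
integer $K\ge2$, put
\[
 z_1=1-\frac1K,\qquad z_2=-\frac AK,\qquad
 \mu=eK\,\delta_{z_1}+A\,\delta_{z_2}.
\]
Let $F$ be the probability distribution on $[b,1]$, with $b=z_1+1/(eK)$,
whose demand there is $S_F(p)=1/[eK(p-z_1)]$. Its mean $m_F$ lies in
$[z_1,1]$. The prior has mass $m_F$ at one and total mass $K+1$.

\paragraph{A joint policy.}
Use the two segments $AF+K\delta_0$ and $(1-A)F$. Their sum has the mass and
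mean of the prior, so they are feasible. At cost $z_1$, the lowest optimal
price is $b$ in both, and total consumer surplus is $C_F(b)=1/(eK)$. At cost
$z_2$, the price zero earns $A+A^2/K$ in the first segment. The best positive
price is $b$, which earns $A(b+A/K)\le A+A^2/K$. Consumer surplus at this
cost is therefore at least $Am_F$. Hence
\[
 W_H^{\mathrm{SD}}(0)\ge1+A^2m_F\longrightarrow4-2\sqrt2
 \qquad\text{as }K\to\infty .
\]

\paragraph{Any single market.}
Take any sequence of feasible markets, one for each $K$. Let $\sigma_i$ and
$p_i$ denote sales and price at cost $z_i$. Total value is at most one, so
$\sigma_ip_i\le1$. If $\Pi_{z_1}>0$, demand at $p\ge p_1$ is at most
$\Pi_{z_1}/(p-z_1)$, and
\[
 \CS_{z_1}\le\sigma_1(p_1-z_1)\log\frac{1}{K(p_1-z_1)}\le\frac{\sigma_1}{eK}.
\]
The final bound is trivial if $\Pi_{z_1}=0$. At cost $z_2$, total surplus is
at most $1+A\sigma_2/K$ and profit is at least $\sigma_1z_1$.

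Pass to a subsequence along which $\sigma_1\to\sigma\in[0,1]$ and
$\sigma_2/K\to\rho\in[0,1]$. Then $\limsup\CS_{z_2}\le1+A\rho-\sigma$, and
\[
 \limsup\CS\le\sigma+A(1+A\rho-\sigma).
\]
If $\rho=0$, the right-hand side is at most one. If $\rho>0$, then
$p_2\le1/\sigma_2\to0$. Since $\CS_{z_2}\ge\sigma_1(z_1-p_2)$, we obtain
$\liminf\CS_{z_2}\ge\sigma$, and hence $\sigma\le(1+A)/2$. The right-hand
side is then at most
\[
 (1-A)\frac{1+A}{2}+A(1+A)=\frac{(1+A)^2}{2}=1 .
\]
Thus $\limsup W_H(0)\le1$. The ratio $W_H^{\mathrm{SD}}(0)/W_H(0)$ therefore
tends to $4-2\sqrt2$.\qed

\end{document}
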